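\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gsi}{\{T_\gamma g_j\}_{\gamma\in\Gamma_j,\,j\in\N}}

\begin{document}

\title{Existence of generalized shift-invariant frames and\\ lower bounds for the Calder\'on sum in $L^2(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
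\maketitle

\begin{abstract}
A generalized shift-invariant (GSI) system is formed by translating countably many generators along countably many lattices. We answer two questions for an arbitrary sequence of lattices in $\R^d$, with no local integrability condition or other restriction on the generators. First, we characterize the sequences for which the Calder\'on sum of every GSI frame is bounded below by the lower frame bound. For all other sequences there are frames with fixed bounds and arbitrarily small Calder\'on sum. Second, we characterize the sequences that admit a GSI frame, which solves the frame existence problem of F\"uhr and Lemvig in $\R^d$. Both answers are given by a scalar covering condition, and the frames are constructed with the theorem of Marcus, Spielman and Srivastava. We derive arithmetic criteria in dimension one, prove that no Borel criterion exists in general, and exhibit lattices that admit almost tight GSI frames but no tight GSI frame and no pair of dual GSI frames.
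\end{abstract}

\section{Introduction}

Gabor systems, wavelet systems and wave packet systems all consist of lattice translates of countably many functions. Write $T_yf(x)=f(x-y)$. Given full-rank lattices $\Gamma_j\subset\R^d$ and generators $g_j\in L^2(\R^d)$, the collection $\gsi$ is called a \emph{generalized shift-invariant (GSI) system}. The notion is due to Hern\'andez, Labate and Weiss~\cite{HLW} and to Ron and Shen~\cite{RS}.

The \emph{Calder\'on sum}
\[
\mathcal C(\xi)=\sum_{j\in\N}\frac{|\hat g_j(\xi)|^2}{\covol(\Gamma_j)}
\]
of a GSI frame never exceeds the upper frame bound~\cite{HLW}. Christensen, Hasannasab and Lemvig~\cite{CHL} proved, for $d=1$, that it is at least the lower frame bound when the local integrability condition holds. They also showed that this fails for an orthonormal basis constructed by Bownik and Rzeszotnik~\cite{BR}. That basis has finite bandwidth $\sum_j1/\covol(\Gamma_j)$, so it exists although its lattices appear far too sparse to reach all frequencies. Two questions arise. For which lattices does the lower bound hold for every frame? And for which lattices is there a frame at all? The second question was posed by F\"uhr and Lemvig~\cite{FL}, who obtained partial answers and left the general case open.

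Our first main result answers the first question. Let $N_j$ be the number of points of the dual lattice of $\Gamma_j$ in $(-1,1)^d$. Consider non-negative $\Gamma_j$-periodic functions $w_j$ with mean values $M(w_j)=O(1/N_j)$ such that
\[
0<a\le\sum_{j}w_j(x)\le b<\infty\qquad\text{for a.e. }x\in\R^d.
\]
If this series could be averaged term by term, we would have $\sum_jM(w_j)\ge a$. We speak of a \emph{deficient cover} when $\sum_jM(w_j)<a$. We prove that some frame violates the lower bound if and only if a deficient cover exists. In that case the Calder\'on sum can be made uniformly as small as we please while the frame bounds stay fixed.

Our second main result is that the lattices $\Gamma_j$ admit a GSI frame if and only if $\sum_j1/N_j=\infty$ or there is a deficient cover. The substance of both results is the passage from a cover to a frame. Multiplication by $w_j$ commutes with translations along $\Gamma_j$, but it takes infinitely many generators to realize this operator, and only one is available. We first show that a single deficient cover produces infinitely many covers on disjoint sets of indices, made up of finite blocks of very small weight. Each cover serves one frequency band. Within a block we then replace every multiplication operator by the frame operator of one generator, with a small total error in operator norm.

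Third, we apply the characterization in dimension one. For example, if $p_j$ is the $j$th odd prime, the lattices $2^jp_j\Z$ admit a frame and the lattices $2^jp_j^2\Z$ do not. The pairwise incommensurable lattices $j!(1+\sqrt2)^j\Z$ admit a frame, although their bandwidth is finite. The integer sequences that admit a frame form a non-Borel set, so the covering condition cannot be replaced by a series test in general. Finally, we find lattices that admit frames with bounds arbitrarily close to $1$, but no tight GSI frame and no pair of dual GSI frames. The existence problems for tight and for dual frames, also raised in~\cite{FL}, therefore have a different answer. We do not solve those problems here.

Section~\ref{sec:prel} collects preliminary results. Section~\ref{sec:constr} contains the construction of frames from covers, and the two characterizations are proved in Section~\ref{sec:main}. Special families of lattices are treated in Section~\ref{sec:special}, and the lattices without dual frames in Section~\ref{sec:dual}.

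We close the introduction with the relation to earlier work. F\"uhr and Lemvig~\cite{FL}, working on locally compact abelian groups, weakened local integrability to an unconditional convergence property and proved the lower bound under this assumption; see also~\cite{LvV}. They verified the property for independent lattices, and they constructed orthonormal bases of small bandwidth from nested lattices. A series of the type $\sum_j1/N_j$ characterizes the existence of wavelet sets, by a theorem of Bownik and Speegle~\cite{BS}. For wavelet bases with arbitrary dilations the Calder\'on formula holds under a localization condition~\cite{EvV} and fails in general~\cite{vVV}.

As to the methods, passing from a frame to a series of periodic functions is the averaging technique of~\cite{Lau,HLW}. Iterated applications of the Marcus--Spielman--Srivastava theorem~\cite{MSS} appear in~\cite{AW,NOU,Bow}, and Lemma~\ref{lem:rank} is close to the selector theorems of Bownik~\cite{Bow}. Popa and Vaes~\cite{PV} applied that theorem along finite equivalence relations. The splitting into two families of finite clusters in Proposition~\ref{prop:round} is an idea from descriptive combinatorics~\cite{CM,CJMST}. Background on frames can be found in~\cite{Chr}.

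\section{Preliminary results on GSI systems}\label{sec:prel}

Throughout, $\{\Gamma_j\}_{j\in\N}$ is a sequence of full-rank lattices in $\R^d$. Repetitions are allowed and, as in~\cite{FL}, so are zero generators. We denote the dual lattice of $\Gamma_j$ by $\Lambda_j$ and put
\[
N_j=\#\bigl(\Lambda_j\cap(-1,1)^d\bigr).
\]
For $\Gamma_j=c_j\Z\subset\R$ we have $N_j=2\lceil c_j\rceil-1$. We say that $\{\Gamma_j\}$ \emph{admits a frame} if $\gsi$ is a frame for $L^2(\R^d)$ for some choice of generators.

A \emph{unit cube} is a set $Q=k+[0,1)^d$ with $k\in\Z^d$. We write $\check L^2(Q)$ for the space of $f\in L^2(\R^d)$ whose Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ vanishes outside $Q$. The mean value of a periodic or almost periodic function $w$ is denoted by $M(w)$.

We use the standard identity
\begin{equation}\label{eq:fiber}
\sum_{\gamma\in\Gamma_j}|\langle f,T_\gamma g_j\rangle|^2
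=\frac1{\covol(\Gamma_j)}\int_{\R^d/\Lambda_j}\Bigl|\sum_{\lambda\in\Lambda_j}\hat f(\xi+\lambda)\overline{\hat g_j(\xi+\lambda)}\Bigr|^2d\xi .
\end{equation}
It implies that a GSI system with Bessel bound $B$ satisfies, for each $j$,
\begin{equation}\label{eq:bessel}
\frac1{\covol(\Gamma_j)}\sum_{\lambda\in\Lambda_j}|\hat g_j(\xi+\lambda)|^2\le B\qquad\text{for a.e. }\xi .
\end{equation}
The following lemma shows that $1/N_j$ limits what one lattice can contribute to one frequency band.

\begin{lem}\label{lem:local}
Let $\gsi$ be a Bessel sequence with bound $B$. Then
\[
\frac1{\covol(\Gamma_j)}\int_Q|\hat g_j(\xi)|^2\,d\xi\le\frac{3^dB}{N_j}
\]
for every $j$ and every unit cube $Q$. If $\sum_j1/N_j<\infty$, the essential infimum of $\mathcal C$ is $0$.
\end{lem}

\begin{proof}
Let $Q'=Q+(-1,1)^d$. For $\lambda\in\Lambda_j\cap(-1,1)^d$ we have $\int_Q|\hat g_j(\xi)|^2d\xi\le\int_{Q'}|\hat g_j(\xi-\lambda)|^2d\xi$. Summing over these $\lambda$ and using \eqref{eq:bessel} gives the estimate. For fixed $j$ its left-hand side tends to $0$ as $Q$ moves to infinity. If $\sum_j1/N_j<\infty$, dominated convergence gives $\int_Q\mathcal C\to0$.
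\end{proof}

When the series diverges, a greedy tiling produces a frame; compare~\cite{BS}.

\begin{prop}\label{prop:tile}
If $\sum_j1/N_j=\infty$, then $\{\Gamma_j\}$ admits a Parseval frame.
\end{prop}

\begin{proof}
Partition $\N$ into sets $J_Q$, one for each unit cube $Q$, on each of which the series diverges. Run through $j\in J_Q$, starting with $E=Q$. Let $E_j$ consist of those $\xi\in E$ that are lexicographically smallest in $(\xi+\Lambda_j)\cap E$, and then replace $E$ by $E\setminus E_j$. At each step $N_j$ translates of $E_j$ cover $E$, so $|E_j|\ge|E|/N_j$. Hence the sets $E_j$, $j\in J_Q$, partition $Q$ up to a null set. For $\hat g_j=\covol(\Gamma_j)^{1/2}\chi_{E_j}$ the right-hand side of \eqref{eq:fiber} equals $\int_{E_j}|\hat f|^2$, and the result follows.
\end{proof}

Our main tool is the following theorem, which we state after rescaling.

\begin{thm}[{\cite[Theorem 1.4]{MSS}}]\label{thm:MSS}
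Let $\beta,\delta>0$, and let $z_1,\dots,z_n$ be independent random vectors in $\C^N$, each taking finitely many values. If $\sum_i\mathbb E\,z_iz_i^*=\beta I$ and $\mathbb E\|z_i\|^2\le\delta$ for all $i$, then $\|\sum_iz_iz_i^*\|\le(\sqrt\beta+\sqrt\delta)^2$ with positive probability.
\end{thm}

\section{Constructing GSI frames from periodic covers}\label{sec:constr}

We begin with the mechanism behind the example of Bownik and Rzeszotnik~\cite{BR}; see also~\cite[Example~1]{CHL}.

\begin{ex}
The integers are a disjoint union of residue classes $t_j+3^j\Z$, $j\in\N$: take for $t_j$ an integer of least modulus that is not yet covered. Let $w_j$ be the characteristic function of $t_j+3^j\Z+[0,1)$. Then $\sum_jw_j=1$ everywhere, whereas $\sum_jM(w_j)=1/2$.
\end{ex}

In general we have to allow weights and overlaps.

\begin{defn}
A \emph{cover} for $\{\Gamma_j\}$ with bounds $0<a\le b<\infty$ is a sequence of measurable $\Gamma_j$-periodic functions $w_j\ge0$ such that
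\begin{equation}\label{eq:cover}
a\le\sum_{j\in\N}w_j(x)\le b\quad\text{for a.e. }x\in\R^d,\qquad \sup_{j}N_jM(w_j)<\infty .
\end{equation}
Its \emph{density} is $\rho=\sum_jM(w_j)$. The cover is \emph{deficient} if $\rho<a$.
\end{defn}

Convolution with a continuous, compactly supported probability density preserves the bounds and the means. We may therefore assume that the $w_j$ are continuous and that \eqref{eq:cover} holds at every point. Note that a cover whose series converges uniformly is not deficient.

\subsection{Thinning a deficient cover}\label{sec:thin}

Fix a deficient cover by continuous functions, with bounds $a,b$ and density $\rho$. Let $G$ be the closure of the diagonal image of $\R^d$ in $\prod_j\R^d/\Gamma_j$. This is a compact metrizable abelian group, which we equip with its Haar probability measure. We regard points of $\R^d$ as points of $G$.

A continuous $\Gamma_j$-periodic function extends continuously to $G$, and its integral over $G$ is its mean. Its convolution with a probability measure on $G$ is again $\Gamma_j$-periodic and has the same mean. Put $W_n=\sum_{j\le n}w_j$ and $W=\sum_jw_j$ on $G$. Then
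\[
0\le W\le b\ \text{ on }G,\qquad W\ge a\ \text{ on }\R^d,\qquad \int_GW=\rho<a .
\]
Let $\mathcal P$ be the set of continuous probability densities on $G$. For $\varphi\in\mathcal P$ we have $\|w_j*\varphi\|_\infty\le M(w_j)\|\varphi\|_\infty$, so the series $W*\varphi=\sum_jw_j*\varphi$ converges uniformly.

The idea is to move $\varphi$ from the constant function $1$, for which $W*\varphi=\rho$, towards densities concentrated near $\R^d$, for which $W*\varphi$ is nearly $a$ or more on a large ball. The next lemma realizes each increment of $W*\varphi$ by lattices with large indices.

\begin{lem}\label{lem:step}
Let $\varphi\in\mathcal P$, $n_0\in\N$ and $R,\eta>0$. There exist $\varphi'\in\mathcal P$, a finite set $F$ of indices larger than $n_0$, and continuous $\Gamma_j$-periodic functions $u_j\ge0$, $j\in F$, such that, with $U=\sum_{j\in F}u_j$,
\begin{enumerate}[(i)]
\item $\|W*\varphi'-W*\varphi-U\|_\infty\le\eta$;
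\item $W*\varphi'(x)\ge a-\eta$ for all $x\in\R^d$ with $|x|\le R$;
\item $M(U)\le\eta$;
\item $N_jM(u_j)\le\eta$ for all $j\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
We first arrange (i)--(iii). Choose $n\ge n_0$ with
\begin{equation}\label{eq:tail}
\|\varphi\|_\infty\sum_{j>n}M(w_j)\le\eta/4 .
\end{equation}
Since $W_n$ is uniformly continuous and $\R^d$ is dense in $G$, a Riemann sum yields a probability measure $\mu$, supported on finitely many points of $\R^d$, with
\[
\|W_n*\mu-W_n*\varphi\|_\infty\le\eta/4 .
\]
The continuous functions $W_l*\mu$ increase to $W*\mu$, which is at least $a$ on $\R^d$. By compactness there is an $l$ such that $W_l*\mu\ge a-\eta/2$ on the ball $|x|\le R$. Take $\psi\in\mathcal P$ supported so close to $0$ that
\[
\|W_n*\psi-W_n\|_\infty\le\eta/4,\qquad \|W_l*\psi-W_l\|_\infty\le\eta/2,
\]
and let $\varphi'=\mu*\psi\in\mathcal P$. Since $W*\varphi'\ge W_l*\varphi'$, we obtain (ii).

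Next choose $n'>n$ with $\sum_{j>n'}w_j*\varphi'\le\eta/4$. Put $F=\{n+1,\dots,n'\}$ and $u_j=w_j*\varphi'$. Then
\[
W*\varphi'-W*\varphi-U=(W_n*\varphi'-W_n*\varphi)+\sum_{j>n'}w_j*\varphi'-\sum_{j>n}w_j*\varphi .
\]
The three terms are bounded by $\eta/2$, $\eta/4$ and $\eta/4$, which proves (i). Property (iii) follows from \eqref{eq:tail}, because $M(u_j)=M(w_j)$ and $\|\varphi\|_\infty\ge1$.

To obtain (iv), carry out this construction $r$ times with the same $\varphi$, each time with $n_0$ beyond the indices already used. Take the average of the $r$ densities $\varphi'$ and the union of the $r$ disjoint sets $F$, and divide every $u_j$ by $r$. Properties (i)--(iii) are preserved by averaging. Now $M(u_j)=M(w_j)/r$, so (iv) holds for large $r$ by \eqref{eq:cover}.
\end{proof}

\begin{prop}\label{prop:thin}
Suppose that $\{\Gamma_j\}$ has a deficient cover with bounds $a,b$ and density $\rho$. Let $\eta_{i,k}>0$, $i,k\in\N$, satisfy $\eta_i:=\sum_k\eta_{i,k}<\infty$. Then there are pairwise disjoint finite sets $F_{i,k}$ of indices, all beyond any prescribed index, and continuous $\Gamma_j$-periodic functions $u_j\ge0$ such that the sums $U_{i,k}=\sum_{j\in F_{i,k}}u_j$ satisfy
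\begin{gather}
M(U_{i,k})\le\eta_{i,k},\qquad N_jM(u_j)\le\eta_{i,k}\quad(j\in F_{i,k}),\label{eq:small}\\
a-\rho-\eta_i\le\sum_{k\in\N}U_{i,k}(x)\le b-\rho+\eta_i\qquad(x\in\R^d,\ i\in\N).\label{eq:bounds}
\end{gather}
\end{prop}

\begin{proof}
Put $\varphi_{i,0}=1$, and enumerate $\N^2$ so that $(i,k)$ precedes $(i,k+1)$. At the pair $(i,k)$ apply Lemma~\ref{lem:step} with $\varphi=\varphi_{i,k-1}$, $R=k$, $\eta=\eta_{i,k}$, and $n_0$ beyond the prescribed index and all indices used so far. Denote the output by $\varphi_{i,k}$, $F_{i,k}$ and $u_j$. Then \eqref{eq:small} holds. Since $W*\varphi_{i,0}=\rho$, the increments telescope:
\[
\Bigl\|\sum_{k\le n}U_{i,k}-(W*\varphi_{i,n}-\rho)\Bigr\|_\infty\le\eta_i .
\]
We have $W*\varphi_{i,n}\le b$ everywhere, and $W*\varphi_{i,n}(x)\ge a-\eta_{i,n}$ for $|x|\le n$. Letting $n\to\infty$ gives \eqref{eq:bounds}.
\end{proof}

\subsection{One generator for each lattice}

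The next lemma replaces matrices of small trace by matrices of rank at most one. It is essential that the error does not depend on the dimension or on the number of matrices.

\begin{lem}\label{lem:rank}
Let $0<\delta\le\beta$, and let $K_1,\dots,K_n$ be positive semidefinite matrices on $\C^N$ with $\tr K_i\le\delta$ and $\sum_iK_i\le\beta I$. Then there are vectors $v_i$ in the range of $K_i$ with $\|v_i\|^2=\tr K_i$ and
\[
\Bigl\|\sum_iv_iv_i^*-\sum_iK_i\Bigr\|\le63\sqrt{\beta\delta}.
\]
\end{lem}

\begin{proof}
Consider first finitely many pairs of vectors $x_p,y_p\in\C^N$ with $\|x_p\|^2+\|y_p\|^2\le\delta'$ and $\sum_p(x_px_p^*+y_py_p^*)\le\beta'I$. Let $\sigma_p$ be independent uniform signs, and put $z_p=(x_p,\sigma_py_p)\in\C^{2N}$. The matrix $\sum_p\mathbb E\,z_pz_p^*$ is block diagonal and at most $\beta'I$. Complete it to $\beta'I$ by adding deterministic vectors of squared norm at most $\delta'$. Theorem~\ref{thm:MSS} provides signs for which
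\[
\begin{pmatrix}\beta'I&Z\\ Z^*&\beta'I\end{pmatrix}\le(\sqrt{\beta'}+\sqrt{\delta'})^2I,\qquad Z=\sum_p\sigma_px_py_p^* .
\]
Thus $\|Z\|\le2\sqrt{\beta'\delta'}+\delta'$. Replacing each pair by the single vector $x_p+\sigma_py_p$ changes the sum of the outer products by $Z+Z^*$, and
\begin{equation}\label{eq:merge}
\|Z+Z^*\|\le(\sqrt{\beta'}+2\sqrt{\delta'})^2-\beta' .
\end{equation}
By multiplying $y_p$ beforehand by a scalar of modulus one, we can assume $\operatorname{Re}\langle x_p,y_p\rangle=0$. Then $\|x_p+\sigma_py_p\|^2=\|x_p\|^2+\|y_p\|^2$.

Now choose $r=2^s\ge N$. If $K_i$ has orthonormal eigenvectors $e_l$ with eigenvalues $\lambda_l$, the $r$ vectors
\[
r^{-1/2}\sum_{l=1}^Ne^{2\pi\sqrt{-1}\,kl/r}\sqrt{\lambda_l}\,e_l,\qquad k=1,\dots,r,
\]
lie in the range of $K_i$, have squared norm $\tr K_i/r$, and their outer products sum to $K_i$. Pair up the vectors belonging to the same $i$ and merge the pairs as above, for all $i$ simultaneously. After $s$ rounds one vector $v_i$ remains for each $i$, and $\|v_i\|^2=\tr K_i$.

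In these rounds we can take $\delta'=2^{-t}\delta$ for $t=s-1,\dots,0$. By \eqref{eq:merge} we can start with $\beta'=\beta$ and increase $\sqrt{\beta'}$ by $2\sqrt{\delta'}$ after each round, and the errors then telescope. As $\sum_{t\ge0}2\cdot2^{-t/2}<7$, the total error is at most $(\sqrt\beta+7\sqrt\delta)^2-\beta\le63\sqrt{\beta\delta}$.
\end{proof}

Different dual lattices may link a frequency to infinitely many others, even within one cube. To reduce to finite matrices we need the following lemma. Given a finite symmetric set $D\subset\R^d$ containing $0$, call $\xi$ and $\zeta$ \emph{adjacent} if $\xi-\zeta\in D$. Components and distances refer to this graph.

\begin{lem}\label{lem:height}
For every unit cube $Q$ there is a Borel function $h\colon\R^d\to\N_0\cup\{\infty\}$, finite a.e.\ on $Q$, such that $h(\xi)\le h(\zeta)+1$ for adjacent points and every set $\{h\le\ell\}$, $\ell\in\N_0$, has only finite components.
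\end{lem}

\begin{proof}
We may assume $D\ne\{0\}$. Let $e_1,\dots,e_r$ be a $\Z$-basis of the group generated by $D$, and let $L$ bound the $\ell^1$-norms of the coordinate vectors of the elements of $D$. Fix $n\in\N$ and put $s=2^{-n}/(2r(n+1)L)$.

By Kronecker's theorem, the points $(\tau\cdot e_1,\dots,\tau\cdot e_r)$, $\tau\in\R^d$, are dense modulo $\Z^r$. So there are $\tau_1,\dots,\tau_r\in\R^d$ and an invertible real matrix $\Theta=(\theta_{ik})$ with $|\theta_{ik}|<s$ and $\tau_i\cdot e_k\equiv\theta_{ik}\pmod1$. For $t\in[0,1)^r$, to be chosen below, let
\[
B_n=\{\xi\in\R^d:\ \tau_i\cdot\xi+t_i\in\Z+[-Ls,Ls]\text{ for some }i\}.
\]
In a step outside $B_n$ with coordinate vector $k\in\Z^r$, the fractional part of $\tau_i\cdot\xi+t_i$ changes by exactly $(\Theta k)_i$, because $|(\Theta k)_i|<Ls$. Hence the total displacement $k$ along any path outside $B_n$ satisfies $\|\Theta k\|_\infty<1$. Since $\Theta$ is invertible, the components of $\R^d\setminus B_n$ are finite.

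If $\dist(\xi,B_n)\le n$, then $\tau_i\cdot\xi+t_i$ lies within $(n+1)Ls$ of an integer for some $i$. The set of such $\xi\in Q$ has average measure, with respect to $t$, at most $2r(n+1)Ls=2^{-n}$. Fix $t$ for which its measure is at most $2^{-n}$. Define
\[
h(\xi)=\sup_{n\in\N}\max\{0,\,n-\dist(\xi,B_n)\}.
\]
This function changes by at most $1$ along an edge, and it is finite a.e.\ on $Q$ by the Borel--Cantelli lemma. Finally, $\{h\le\ell\}$ does not meet $B_{\ell+1}$.
\end{proof}

\begin{prop}\label{prop:round}
Let $Q$ be a unit cube, $F\subset\N$ a finite set, and $0<\delta\le\beta$. Let $u_j\ge0$, $j\in F$, be continuous $\Gamma_j$-periodic functions with $N_jM(u_j)\le\delta$ and $U:=\sum_{j\in F}u_j\le\beta$. Then there exist $g_j\in\check L^2(Q)$, $j\in F$, such that
\begin{equation}\label{eq:round}
\Bigl|\sum_{j\in F}\sum_{\gamma\in\Gamma_j}|\langle f,T_\gamma g_j\rangle|^2-\int_{\R^d}U|f|^2\Bigr|\le126\sqrt{\beta\delta}\,\|f\|^2\qquad\text{for all }f\in\check L^2(Q),
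\end{equation}
and
\begin{equation}\label{eq:diag}
\sum_{j\in F}\frac{|\hat g_j(\xi)|^2}{\covol(\Gamma_j)}\le M(U)+126\sqrt{\beta\delta}\qquad\text{for a.e. }\xi .
\end{equation}
\end{prop}

\begin{proof}
Let $h$ be given by Lemma~\ref{lem:height} for $D=\bigcup_{j\in F}\Lambda_j\cap(-1,1)^d$, and let $Q_0=\{\xi\in Q:h(\xi)<\infty\}$. For $\xi\in Q_0$ put $S_j(\xi)=(\xi+\Lambda_j)\cap Q$. A \emph{cell} is a pair $(j,S)$ with $j\in F$ and $S=S_j(\xi)$ for some $\xi\in Q_0$. Any two points of $S$ are adjacent, so $S\subset Q_0$, and $\#S\le N_j$. The \emph{level} of the cell is $\min_Sh$, and its \emph{parity} is the parity of its level.

Link two cells if they intersect and have the same parity, and call the resulting connected families of cells \emph{clusters}. The levels of intersecting cells differ by at most $1$, so all cells of a cluster have the same level $\ell$. Their union $X$ is then a connected subset of $\{h\le\ell+1\}$ and is therefore finite. Distinct clusters of the same parity have disjoint unions.

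Write $\hat u_j(\alpha)=M(u_je^{-2\pi i\alpha\cdot x})$, which vanishes for $\alpha\notin\Lambda_j$. To a cell $(j,S)$ we attach the matrix
\[
K_{j,S}=\bigl(\hat u_j(\xi-\zeta)\bigr)_{\xi,\zeta\in S},
\]
extended by zero to the union $X$ of its cluster. Its trace is $\#S\cdot M(u_j)\le\delta$. For $z\in\C^X$ and $Y\subset X$, let $p_Y(x)=\sum_{\xi\in Y}z_\xi e^{2\pi i\xi\cdot x}$. Then $\langle K_{j,S}z,z\rangle=M(u_j|p_S|^2)\ge0$. Moreover, $M(u_j|p_X|^2)$ is the sum of the terms $M(u_j|p_Y|^2)$ over the intersections $Y$ of $X$ with the cosets of $\Lambda_j$. Summing over the cells of the cluster, we get
\[
\sum_{(j,S)}\langle K_{j,S}z,z\rangle\le M(U|p_X|^2)\le\beta\|z\|^2 .
\]
By Lemma~\ref{lem:rank} there are vectors $v_{j,S}$, supported on $S$ and of squared norm at most $\delta$, such that the error matrix of the cluster,
\[
E=\sum_{(j,S)}\bigl(v_{j,S}v_{j,S}^*-K_{j,S}\bigr),
\]
has norm at most $63\sqrt{\beta\delta}$.

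These vectors can be chosen measurably. Call the lexicographically smallest point of $X$ the \emph{base point} of the cluster. Translating the base point to $0$ gives the \emph{shape} of the cluster. There are only countably many shapes, since $D$ generates a countable group. The base points of the clusters with a given parity and shape form a Borel set, as they are described by conditions on $\chi_Q$ and $h$ at countably many translates of the point. The matrices depend only on the shape, so we make one choice of vectors for each shape. Then
\[
\hat g_j(\xi)=\covol(\Gamma_j)^{1/2}\,v_{j,S_j(\xi)}(\xi)\quad\text{for }\xi\in Q_0,\qquad \hat g_j=0\quad\text{elsewhere},
\]
defines a bounded measurable function, and $g_j\in\check L^2(Q)$.

Let $f\in\check L^2(Q)$. By \eqref{eq:fiber} and the Fourier expansion of $u_j$, the difference in \eqref{eq:round} equals
\[
\sum_{j\in F}\int_{Q_0}\sum_{\zeta\in S_j(\xi)}\bigl(v_{j,S_j(\xi)}v_{j,S_j(\xi)}^*-K_{j,S_j(\xi)}\bigr)(\xi,\zeta)\,\hat f(\zeta)\overline{\hat f(\xi)}\,d\xi .
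\]
Group the cells into clusters. The clusters of one parity contribute the integral, over their base points, of $\langle E\hat f|_X,\hat f|_X\rangle$. The sets $X$ are disjoint and translations preserve measure, so the integral of $\|\hat f|_X\|^2$ is at most $\|f\|^2$. Each parity thus contributes at most $63\sqrt{\beta\delta}\,\|f\|^2$ in modulus, which proves \eqref{eq:round}.

The diagonal entries of $K_{j,S}$ on $S$ equal $M(u_j)$, and a point of $Q_0$ lies in at most one cluster of each parity. Bounding the diagonal entries of $E$ by $\|E\|$ gives \eqref{eq:diag}.
\end{proof}

We can now assemble the frame.

\begin{thm}\label{thm:constr}
Suppose that $\{\Gamma_j\}$ has a deficient cover with bounds $a,b$ and density $\rho$, and let $0<\eps<a-\rho$. Then there is a frame $\gsi$ for $L^2(\R^d)$ with bounds $a-\rho-\eps$ and $b-\rho+\eps$ whose Calder\'on sum satisfies $\|\mathcal C\|_\infty\le\eps$ and $\|\mathcal C\|_1\le\eps$.
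\end{thm}

\begin{proof}
Let $\beta=b+1$. Choose $\eta_{i,k}>0$ so small that, with $e_{i,k}=126\sqrt{\beta\eta_{i,k}}$,
\[
\sum_{i,k}(\eta_{i,k}+e_{i,k})\le\min\{\eps,1\},
\]
and apply Proposition~\ref{prop:thin}. By \eqref{eq:bounds} we have $U_{i,k}\le\beta$. Enumerate the unit cubes as $Q_1,Q_2,\dots$. For $j\in F_{i,k}$ let $g_j$ be given by Proposition~\ref{prop:round} with $Q=Q_i$, $F=F_{i,k}$ and $\delta=\eta_{i,k}$. Set the remaining generators equal to zero.

Let $f\in L^2(\R^d)$, and let $f_i$ be its orthogonal projection onto $\check L^2(Q_i)$. For $j\in F_{i,k}$ we have $\langle f,T_\gamma g_j\rangle=\langle f_i,T_\gamma g_j\rangle$. Summing \eqref{eq:round} over $k$ and using \eqref{eq:bounds}, we find
\[
(a-\rho-\eps)\|f_i\|^2\le\sum_k\sum_{j\in F_{i,k}}\sum_{\gamma\in\Gamma_j}|\langle f,T_\gamma g_j\rangle|^2\le(b-\rho+\eps)\|f_i\|^2 .
\]
Summation over $i$ gives the frame bounds. By \eqref{eq:small} and \eqref{eq:diag}, $\mathcal C\le\sum_k(\eta_{i,k}+e_{i,k})$ a.e.\ on $Q_i$. This gives both estimates for $\mathcal C$.
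\end{proof}

\section{The Calder\'on sum and the existence of GSI frames}\label{sec:main}

We now prove the two characterizations. The first shows that the lower bound for the Calder\'on sum either holds for every frame or fails by an arbitrarily large factor.

\begin{thm}\label{thm:calderon}
For a sequence $\{\Gamma_j\}$ of lattices in $\R^d$ the following are equivalent.
\begin{enumerate}[(i)]
\item There is a frame $\gsi$ for $L^2(\R^d)$, with lower bound $A$, such that $\mathcal C<A$ on a set of positive measure.
\item The sequence $\{\Gamma_j\}$ has a deficient cover.
\item There are constants $0<A\le B$ such that, for every $\eps>0$, some frame $\gsi$ for $L^2(\R^d)$ with bounds $A$ and $B$ satisfies $\|\mathcal C\|_\infty\le\eps$ and $\|\mathcal C\|_1\le\eps$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:constr} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is clear. Assume (i), and let $B$ be an upper frame bound. Choose a set $E$ of positive measure, contained in a unit cube, on which $\mathcal C<A$. Define $f$ by $\hat f=|E|^{-1/2}\chi_E$, and put
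\[
w_j(x)=\sum_{\gamma\in\Gamma_j}|\langle T_xf,T_\gamma g_j\rangle|^2 .
\]
This function is $\Gamma_j$-periodic, and $A\le\sum_jw_j\le B$ by the frame inequalities. By Plancherel's theorem,
\[
M(w_j)=\frac1{\covol(\Gamma_j)}\int_{\R^d}|\langle T_xf,g_j\rangle|^2dx=\frac1{|E|}\int_E\frac{|\hat g_j(\xi)|^2}{\covol(\Gamma_j)}\,d\xi .
\]
Hence $\sum_jM(w_j)=|E|^{-1}\int_E\mathcal C<A$, and $N_jM(w_j)\le3^dB/|E|$ by Lemma~\ref{lem:local}. So $\{w_j\}$ is a deficient cover.
\end{proof}

\begin{thm}\label{thm:exist}
For a sequence $\{\Gamma_j\}$ of lattices in $\R^d$ the following are equivalent.
\begin{enumerate}[(i)]
\item The sequence $\{\Gamma_j\}$ admits a frame for $L^2(\R^d)$.
\item We have $\sum_j1/N_j=\infty$, or $\{\Gamma_j\}$ has a deficient cover.
\item For every $\eps>0$ there are measurable $\Gamma_j$-periodic functions $w_j\ge0$ with $M(w_j)\le\eps/N_j$ such that $\sum_jw_j$ is bounded and at least $1$.
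\end{enumerate}
\end{thm}

\begin{proof}
If $\sum_j1/N_j<\infty$, then by Lemma~\ref{lem:local} every frame satisfies condition (i) of Theorem~\ref{thm:calderon}. This proves (i)$\Rightarrow$(ii). The converse follows from Proposition~\ref{prop:tile} and Theorem~\ref{thm:constr}.

If $\sum_j1/N_j=\infty$, then (iii) holds with constant functions $w_j$. If there is a deficient cover, apply Proposition~\ref{prop:thin} with $\eta_1$ small, keep the functions $u_j$ with $j\in\bigcup_kF_{1,k}$, and divide them by $a-\rho-\eta_1$. Thus (ii)$\Rightarrow$(iii). Conversely, if $\sum_j1/N_j<\infty$, then the functions in (iii) form a deficient cover as soon as $\eps\sum_j1/N_j<1$.
\end{proof}

\begin{cor}
Suppose that there is a frame for $L^2(\R^d)$ with at most $r$ generators for each $\Gamma_j$, where $r\in\N$ is fixed. Then, for every $n$, there is a frame with one generator for each $\Gamma_j$, $j>n$.
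\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:exist} to the sequence in which each $\Gamma_j$ is repeated $r$ times. Adding up the $r$ functions that belong to the same $j$ turns a deficient cover for this sequence into one for $\{\Gamma_j\}$. So $\{\Gamma_j\}$ satisfies condition (ii). This condition survives the removal of finitely many lattices, by Proposition~\ref{prop:thin}.
\end{proof}

\section{Special cases of GSI systems}\label{sec:special}

\subsection{Sublattices of the integers}

Let $d=1$ and $\Gamma_j=c_j\Z$ with $c_j\in\N$. In this case we can work with covers on $\Z$. Indeed, replacing a function $w$ on $\R$ by $n\mapsto\int_n^{n+1}w$, or a function $w$ on $\Z$ by $x\mapsto w(\lfloor x\rfloor)$, preserves integer periods, bounds and means. The last condition in \eqref{eq:cover} then says that the \emph{masses} $\sum_{n=1}^{c_j}w_j(n)$ are bounded.

Periodic functions on $\Z$ extend continuously to the compact group $\Zh=\prod_p\Z_p$, the product of the groups of $p$-adic integers, in which $\Z$ is dense. We need the following form of Baire's theorem.

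\begin{lem}\label{lem:baire}
Let $v_j\ge0$ be continuous functions on $\Zh$ with bounded sum, and put
\[
\omega(x)=\inf\Bigl\{\sup_{y\in O}\sum_{j>n}v_j(y):\ n\in\N,\ O\text{ an open set containing }x\Bigr\}.
\]
Then $\omega$ is upper semicontinuous and $\Omega=\{\omega=0\}$ is a dense $G_\delta$ set. If $w_j$ are continuous and $|w_j|\le v_j$, then $\sum_jw_j$ is continuous at every point of $\Omega$.
\end{lem}

\begin{proof}
The sets $\{\omega<\delta\}$ are open by definition. Given a non-empty open set $O$ and $\delta>0$, choose $x\in O$ and $n$ with $\sum_{j\le n}v_j(x)>\sup_O\sum_jv_j-\delta/2$. This inequality persists near $x$, so $\omega(x)\le\delta/2$. Thus $\{\omega<\delta\}$ is dense, and Baire's theorem applies. The last assertion holds because the partial sums are continuous and the tails are uniformly small near a point of $\Omega$.
\end{proof}

Let $\nu_p(c)$ denote the exponent of the prime $p$ in $c$. Every integer sequence has a subsequence to which the next theorem applies.

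\begin{thm}\label{thm:limit}
Suppose that $\nu_p(c_j)\to e_p\in\N_0\cup\{\infty\}$ for each prime $p$, and let
\[
m_j=\prod_pp^{\min\{\nu_p(c_j),\,e_p\}} .
\]
Then $\{c_j\Z\}$ admits a frame for $L^2(\R)$ if and only if $\sum_jm_j/c_j=\infty$. If $\sum_pe_p=\infty$, this is also equivalent to the existence of a deficient cover.
\end{thm}

\begin{proof}
Assume that $\sum_jm_j/c_j=\infty$. If $\sum_pe_p<\infty$, then the $m_j$ are bounded, so $\sum_j1/c_j=\infty$ and Proposition~\ref{prop:tile} applies. Let $\sum_pe_p=\infty$, and call $s\in\N$ \emph{admissible} if $\nu_p(s)\le e_p$ for all $p$. An admissible number divides $m_j$ for all large $j$.

Enumerate $\Z$ as $x_1,x_2,\dots$. We construct a deficient cover in stages. Before stage $k$, let $R$ be $1$ minus the sum of the functions chosen so far, and suppose that $0\le R\le1$ and that $R$ has an admissible period $s$. We can take $s\ge2^{k+1}$. Choose a finite set $F$ of unused indices with $s\mid m_j$, and numbers $0\le h_j\le m_j/c_j$ with $\sum_{j\in F}h_j=R(x_k)$. Let
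\[
w_j=h_j\chi_{x_k+m_j\Z},\qquad j\in F.
\]
These functions are $c_j$-periodic with mass at most $1$. Their sum is at most $R(x_k)\chi_{x_k+s\Z}\le R$, and it has mean at most $2^{-k-1}$. The new remainder is non-negative, has an admissible period, and vanishes at $x_k$. In the limit $\sum_jw_j=1$ on $\Z$ and $\rho\le1/2$. By Theorem~\ref{thm:exist} there is a frame.

Now assume that $\sum_jm_j/c_j<\infty$. Then $\sum_j1/c_j<\infty$, so it suffices to show that a cover $\{w_j\}$ with lower bound $a$ has density at least $a$. Apply Lemma~\ref{lem:baire} with $v_j=w_j$. As $\Z$ is dense, $\sum_jw_j\ge a$ on $\Omega$.

Consider the closed subgroup $Y=\prod_pp^{e_p}\Z_p$, where $p^\infty\Z_p=\{0\}$. If $y\in Y$ has finitely many non-zero coordinates, then $y\in c_j\Zh$ for all large $j$, and hence $\omega(x+y)=\omega(x)$. Such $y$ are dense in $Y$, so upper semicontinuity gives $\omega(x+y)\ge\omega(x)$ for all $y\in Y$. By symmetry, $\omega$ and $\Omega$ are $Y$-invariant. Averaging over $Y$, we get
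\begin{equation}\label{eq:avg}
\sum_j\int_Yw_j(x+y)\,dy\ge a\qquad\text{for }x\in\Omega .
\end{equation}
The image of $Y$ in $\Z/c_j\Z$ has $c_j/m_j$ elements. The $j$th term in \eqref{eq:avg} is therefore at most $m_j/c_j$ times the mass of $w_j$, for every $x\in\Zh$. So the series converges uniformly, and \eqref{eq:avg} extends to all of $\Zh$. Integration gives $\rho\ge a$.
\end{proof}

\begin{ex}
Let $p_j$ be the $j$th odd prime, let $r\in\N$, and take $c_j=2^jp_j^r$. Then $m_j=2^j$, and the series in Theorem~\ref{thm:limit} is $\sum_jp_j^{-r}$. Thus a frame exists if and only if $r=1$. For $r=1$ no lattice is contained in another, and the Calder\'on sum of every frame has essential infimum $0$.
\end{ex}

In a wave packet system the same lattice may occur with infinitely many generators. It is then natural to prescribe only the set of translation parameters.

\begin{thm}\label{thm:chain}
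For a non-empty set $\mathcal A\subset\N$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every frame $\{T_{c_jn}g_j\}_{n\in\Z,j\in\N}$ for $L^2(\R)$ with all $c_j\in\mathcal A$ has its Calder\'on sum bounded below a.e.\ by the lower frame bound.
\item There is no infinite strictly increasing chain $s_1\mid s_2\mid\cdots$ of positive integers each of which divides an element of $\mathcal A$.
\end{enumerate}
\end{thm}

\begin{proof}
Given such a chain, choose multiples $c_k'\in\mathcal A$ of $s_k$. Pass to a subsequence along which each $\nu_p(c_k')$ has a limit $e_p$; then $\sum_pe_p=\infty$. Let $\{c_j\}$ be obtained by repeating each $c_k'$ exactly $c_k'$ times. Theorem~\ref{thm:limit} provides a deficient cover, so (i) fails by Theorem~\ref{thm:calderon}.

Conversely, suppose that (i) fails, and let $\{w_j\}$ be a deficient cover with $c_j\in\mathcal A$. Put $J_s=\{j:s\mid c_j\}$, and call $s$ \emph{bad} if $\sum_{j\in J_s}w_j$ does not converge uniformly on $\Z$. The number $1$ is bad, and every bad number divides an element of $\mathcal A$. It suffices to show that if $s$ is bad, then so is $sp$ for some prime $p$.

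Assume otherwise. There is a $\delta>0$ such that every tail of $\sum_{j\in J_s}w_j$ has supremum larger than $2\delta$. For any finite set $P$ of primes, the series over $\bigcup_{p\in P}J_{sp}$ converges uniformly. Hence there are $x\in\Z$ and a finite set $F\subset J_s$ of arbitrarily large indices such that $\sum_{j\in F}w_j(x)>\delta$ and no prime in $P$ divides $c_j/s$ for $j\in F$.

By letting $P$ grow, we obtain points $x_k$ and disjoint sets $F_k$ such that $\sum_{j\in F_k}w_j$ exceeds $\delta$ at $x_k$ and has period $sl_k$, where $s,l_1,l_2,\dots$ are pairwise coprime. Infinitely many $x_k$ lie in one residue class modulo $s$. For these $k$, any finite number of the congruences $x\equiv x_k\pmod{sl_k}$ have a common solution. Thus $\sum_jw_j$ is unbounded, a contradiction.
\end{proof}

The criterion in Theorem~\ref{thm:exist} asks for the existence of an infinite object. The next result shows that this cannot be avoided: no condition built from countably many limits, series and arithmetic tests is equivalent to it.

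\begin{cor}
The set of sequences $\{c_j\}\in\N^{\N}$ for which $\{c_j\Z\}$ admits a frame for $L^2(\R)$ is not a Borel set in the product topology.
\end{cor}

\begin{proof}
Enumerate the finite words over $\N$ as $t_1,t_2,\dots$, and assign distinct primes $p_t$ to the words so that $\sum_t1/p_t<\infty$. A tree $\mathcal T$ is a set of words that is closed under taking initial segments. If $t_j\in\mathcal T$, let $c_j$ be the product of the primes $p_t$ over all initial segments $t$ of $t_j$, including $t_j$. Otherwise let $c_j=p_{t_j}$. The map $\mathcal T\mapsto\{c_j\}$ is continuous, and $\sum_j1/c_j<\infty$.

If $\mathcal T$ has an infinite branch, the corresponding subsequence satisfies Theorem~\ref{thm:limit} with $m_j=c_j$, so there is a frame. If not, $\{c_j:j\in\N\}$ satisfies condition (ii) of Theorem~\ref{thm:chain}, since a chain of divisors would yield infinitely many pairwise comparable words in $\mathcal T$. There is then no frame, by Lemma~\ref{lem:local}. The trees with an infinite branch form a complete analytic set, which is not Borel~\cite[Theorem~27.1]{Kec}. The result follows.
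\end{proof}

\subsection{Incommensurable lattices}

The dual lattices $\Lambda_j\subset\R^d$ are called \emph{independent} if a finite sum of elements $\lambda_j\in\Lambda_j$ vanishes only when every term does. In that case the group $G$ of Section~\ref{sec:thin} is the full product, by duality. A continuous cover then satisfies $\sum_j\|w_j\|_\infty\le b$ and converges uniformly; compare~\cite{FL}. By Theorem~\ref{thm:exist}, such lattices admit a frame if and only if $\sum_j1/N_j=\infty$. For instance, the lattices $j!\,\pi^j\Z$ admit no frame.

Pairwise independence is not enough for this conclusion. In the next result $c_j/c_i$ is irrational whenever $i\ne j$.

\begin{prop}
Let $c_j=j!\,(1+\sqrt2)^j$. Then $\{c_j\Z\}$ admits frames for $L^2(\R)$ with bounds arbitrarily close to $1$.
\end{prop}

\begin{proof}
Let $\alpha=1+\sqrt2$, a unit of $\Z[\sqrt2]$. Given a finite set $J_0\subset\N$, $K\in\N$ and $\theta_0>0$, we claim that there is a set $F$ of $K$ arbitrarily large indices such that, for $i\in J_0$ and $j<j'$ in $F$,
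\begin{equation}\label{eq:relation}
\frac1{c_i}=\frac p{c_j}+\frac q{c_{j'}}\qquad\text{with }p,q\in\Z\text{ and }\Bigl|\frac q{c_{j'}}\Bigr|\le\theta_0 .
\end{equation}
Take $F=\{j_0+n,\dots,j_0+Kn\}$, and write $\lambda=1/c_i=P\alpha^{-j}+P'\alpha^{-j'}$ with $P,P'\in\Q$. Put $\theta=P'\alpha^{-j'}$. Conjugation in $\Q(\sqrt2)$ maps $\alpha$ to $-1/\alpha$, so the conjugate of $\lambda$ is
\[
\lambda^*=(-\alpha^2)^j(\lambda-\theta)+(-\alpha^2)^{j'}\theta .
\]
Hence $|\theta|\le(|\lambda|+|\lambda^*|)/(\alpha^{2n}-1)$. Fix $n$ so that this is at most $\theta_0$ for all $i\in J_0$. Next, $P+P'\alpha^{j-j'}=\lambda\alpha^j$ belongs to $(1/i!)\Z[\sqrt2]$, and the index of $\Z+\Z\alpha^{j-j'}$ in $\Z[\sqrt2]$ is finite and depends only on $j'-j$. So the denominators of $P$ and $P'$ are bounded independently of $j_0$. For large $j_0$ the numbers $p=j!\,P$ and $q=j'!\,P'$ are integers, which proves the claim.

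Let $\eta_k>0$ have sum $\eta<1$. We construct a cover by continuous functions in stages. Before stage $k$, let $J_0$ be the set of indices used, and put $R=1-\sum_{i\in J_0}w_i$ and $R_+=\max\{R,0\}$. Let $L=k+1$. Choose a continuous function $r$, supported in $[-L,L]$, with $0\le r\le R_+$ and $r=R_+$ on $[-k,k]$. Choose $\theta_0$ so that $|R(x)-R(s)|\le\eta_k/2$ whenever all the numbers $(x-s)/c_i$, $i\in J_0$, are within $2L\theta_0$ of an integer. Take $K\ge\max\{2L,2/\eta_k\}$ and a set $F$ as in the claim, disjoint from $J_0$ and with $c_j>2L/\eta_k$ for $j\in F$. Define
\[
w_j(x)=\frac1K\sum_{n\in\Z}r(x-nc_j)\quad(j\in F),\qquad V=\sum_{j\in F}w_j .
\]
Then $c_jM(w_j)\le1$, $M(V)\le\eta_k$, and $V=R_+$ on $[-k,k]$.

Fix $x\in\R$, and let $H$ be the set of $j\in F$ for which $x\in s_j+c_j\Z$ with a (necessarily unique) $s_j\in[-L,L]$. If $j\in H$ and $j<j'=\max H$, then \eqref{eq:relation} gives
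\[
\frac{x-s_j}{c_i}\in\Z+\frac q{c_{j'}}(s_{j'}-s_j)\qquad(i\in J_0),
\]
so $r(s_j)\le R_+(x)+\eta_k/2$. The index $j'$ contributes at most $1/K$ to $V(x)$. Therefore $V\le R_+ +\eta_k$ on $\R$.

The new remainder $R-V$ is thus at most $0$ on $[-k,k]$ and at least $\min\{R,0\}-\eta_k$ everywhere. In the limit we obtain a cover with bounds $1$ and $1+\eta$ and density at most $\eta$. Now apply Theorem~\ref{thm:constr}.
\end{proof}

\section{Lattices without dual GSI frames}\label{sec:dual}

A given GSI frame need not have a dual with the GSI structure~\cite{FL}. One might still expect that lattices admitting a frame also admit some pair of dual GSI frames, as they do in Proposition~\ref{prop:tile}. This is false. In particular, the frames in Theorem~\ref{thm:constr} cannot in general be made tight.

\begin{thm}
There is a sequence $\{c_j\}$ of positive integers with the following properties.
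\begin{enumerate}[(i)]
\item For every $\eps\in(0,1)$ there is a frame $\{T_{c_jn}g_j\}_{n\in\Z,j\in\N}$ for $L^2(\R)$ with bounds $1-\eps$ and $1+\eps$.
\item There is no pair of dual frames $\{T_{c_jn}g_j\}_{n\in\Z,j\in\N}$ and $\{T_{c_jn}h_j\}_{n\in\Z,j\in\N}$ for $L^2(\R)$. In particular, there is no tight frame of this form.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P_0=1$. For $k=1,2,\dots$, choose $q_k\ge4(56k)^kP_{k-1}^2$ so large that $(q_k,2q_k]$ contains a set $I_k$ of $2k+1$ primes. Let $\pi_k$ be their product, and put
\[
P_k=P_{k-1}\pi_k,\qquad \mu_k=2^{2k+1}q_k^{-k-1},\qquad D_k=P_{k-1}(7kq_k)^k .
\]
The sets $I_k$ are disjoint. Call a divisor of $\pi_k$ \emph{small} if it has at most $k$ prime factors. The \emph{periods of level $k$} are the numbers $c=s_1\cdots s_{k-1}\pi_k$, where $s_l$ is a small divisor of $\pi_l$.

Let $\{c_j\}$ list the periods of all levels, a period $c$ of level $k$ being repeated $\lceil c\mu_k\rceil$ times, and let $J_k$ be the set of indices of level $k$. There are at most $P_{k-1}$ distinct periods of level $k$, and each satisfies $1/c\le\mu_k$. Hence
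\begin{equation}\label{eq:level}
\mu_k\le\sum_{j\in J_k}\frac1{c_j}\le2P_{k-1}\mu_k\le\frac{2^{-k}}{D_k}.
\end{equation}

To prove (i), let $\{x_k\}$ be a sequence in which every integer occurs infinitely often. For $x\in\Z$, let $z_k(x)$ be the proportion of the primes in $I_k$ that divide $x-x_k$. Since $z_k(x_k)=1$, telescoping gives, for each $k_0$,
\[
\sum_{k\ge k_0}z_k^k\prod_{k_0\le l<k}(1-z_l^l)=1\qquad\text{on }\Z .
\]
Let $y_k=z_k^k\,\chi_{\{z_k>1/2\}}$. Then $0\le z_k^k-y_k\le2^{-k}$, and so
\begin{equation}\label{eq:almost}
1-2^{1-k_0}\le\sum_{k\ge k_0}y_k\prod_{k_0\le l<k}(1-z_l^l)\le1 .
\end{equation}
At a point where $y_k\ne0$, at least $k+1$ primes in $I_k$ divide $x-x_k$. Thus $M(y_k)\le\mu_k$.

The number $1-z_l(x)^l$ is the probability that, among $l$ independent uniform choices from $I_l$, some prime does not divide $x-x_l$. So $1-z_l^l$ is a sum of non-negative functions whose periods are small divisors of $\pi_l$. Consequently the $k$th term in \eqref{eq:almost} is a sum of non-negative functions, one for each period $c$ of level $k$, that are $c$-periodic and bounded by $y_k$. Dividing each of them equally among the $\lceil c\mu_k\rceil$ copies of $c$ gives masses at most $1$. We obtain a cover with bounds $1-2^{1-k_0}$ and $1$ and with density at most $\sum_{k\ge k_0}\mu_k\le2^{1-k_0}$. Now (i) follows from Theorem~\ref{thm:constr} by taking $k_0$ large.

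To prove (ii), suppose that such dual frames exist, with a common Bessel bound $B$. Fix $r\in\Z$, let $\hat f=\chi_{[r,r+1)}$, and define $c_j$-periodic functions on $\Z$ by
\begin{align*}
w_j(x)&=\sum_{n\in\Z}\langle T_xf,T_{c_jn}g_j\rangle\langle T_{c_jn}h_j,T_xf\rangle,\\
v_j(x)&=\frac12\sum_{n\in\Z}\bigl(|\langle T_xf,T_{c_jn}g_j\rangle|^2+|\langle T_xf,T_{c_jn}h_j\rangle|^2\bigr).
\end{align*}
Then $\sum_jw_j=1$ on $\Z$, while $|w_j|\le v_j$ and $\sum_jv_j\le B$ on $\Zh$. The integer translates of $f$ form an orthonormal basis for $\check L^2([r,r+1))$, so
\begin{equation}\label{eq:meanv}
M(v_j)=\frac1{2c_j}\int_r^{r+1}\bigl(|\hat g_j(\xi)|^2+|\hat h_j(\xi)|^2\bigr)\,d\xi\le\frac B{c_j}.
\end{equation}
By Lemma~\ref{lem:baire}, $\sum_jw_j=1$ on a dense $G_\delta$ set $\Omega\subset\Zh$.

Let $U_k=\sum_{j\in J_k}w_j$, a $P_k$-periodic function. Take any set $S\subset I_k$ of $k+1$ primes, and let
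\[
\Delta=\prod_{p\in S}(T_{\delta_p}-I),
\]
where $\delta_p\in\Zh$ has coordinate $1$ in $\Z_p$ and $0$ elsewhere. For $j\notin J_k$ some $p\in S$ does not divide $c_j$, so $\Delta w_j=0$. Hence $\Delta U_k=\Delta\sum_jw_j=0$ on the intersection of finitely many translates of $\Omega$. This intersection is dense, so $\Delta U_k=0$ everywhere by continuity.

The operator $\Delta$ multiplies the character of frequency $n/P_k$ by a scalar, which is non-zero precisely when every $p\in S$ divides the reduced denominator of $n/P_k$. Since $S$ was arbitrary, every frequency of $U_k$ has a denominator dividing $P_{k-1}s$ for some small divisor $s$ of $\pi_k$. There are at most
\[
P_{k-1}\Bigl(1+\sum_{p\in I_k}p\Bigr)^k\le D_k
\]
such frequencies modulo $1$. Each Fourier coefficient of $U_k$ is bounded by $M(|U_k|)$. Therefore \eqref{eq:level} and \eqref{eq:meanv} give $\|U_k\|_\infty\le2^{-k}B$.

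It follows that $\sum_kU_k=1$ holds with uniform convergence on $\Z$. Taking means, we get $1\le\sum_jM(v_j)$. But $\sum_j1/c_j<\infty$, so by \eqref{eq:meanv} and dominated convergence the right-hand side tends to $0$ as $r\to\infty$. This contradiction completes the proof.
\end{proof}

\end{document}
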